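\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The dimension of the Julia--Wolff--Carath\'eodory set]{The dimension of the Julia--Wolff--Carath\'eodory set in finite type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

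\begin{abstract}
The Julia--Wolff--Carath\'eodory theorem describes a holomorphic map near a boundary point with finite dilation. We determine how large the set of these points can be. Let $D\subset\C^d$ be a smoothly bounded pseudoconvex domain of finite type, and let $f$ be a holomorphic map of rank $k$ from $D$ to any complex manifold, with no boundary regularity assumed. We prove that the points with finite dilation form a set of dimension at most $d+k$ with respect to Kor\'anyi balls, and that this is sharp. For maps of arbitrary rank the same bound holds for the points where the normalized Jacobian matrix has asymptotic rank at most $k$. Thus the Jacobian estimates of Rudin and of Arosio--Fiacchi are attained outside a small set. For functions with values in the disc we also find the best bound for the Euclidean Hausdorff dimension: it is $5/2$ if $d=2$ and $d+1$ if $d\geq3$, whereas it is $d$ for smooth functions on the ball. Finally we compute, for every $\gamma$, the largest dimension of the maximum modulus set of a holomorphic function of class $C^{1,\gamma}$ on the closed ball.
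\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon\D\to\D$ be holomorphic. A point $\xi\in\partial\D$ is a {\sl regular contact point} of $f$ if the {\sl dilation} $\liminf_{z\to\xi}(1-|f(z)|)/(1-|z|)$ is finite. By the classical theorem of Julia, Wolff and Carath\'eodory, at such a point there are $\eta\in\partial\D$ and $\alpha>0$ such that
\begin{equation}\label{classical}
\frac{1-\bar\eta f(z)}{1-\bar\xi z}\longrightarrow\alpha\qquad\text{as $z\to\xi$ non-tangentially.}
\end{equation}
Rudin \cite{Rudin} extended this result to maps between balls, and Abate \cite{Abate90} to strongly convex domains. After work of Abate--Tauraso \cite{AT}, the case of convex domains of finite type was settled by Arosio--Fiacchi \cite{AF} (see also \cite{ABF}). We recall part of their result, writing $\delta_D$ for the distance to $\partial D$.

\begin{theorem}[Arosio--Fiacchi]\label{AFthm}
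Let $f\colon D\to D'$ be a holomorphic map between bounded convex domains of finite type in $\C^d$ and $\C^q$, and let $\xi$ be a regular contact point. Then $f$ has a $K$-limit $\eta\in\partial D'$ at $\xi$. Let $(m_j)$, $(n_i)$ be the multitypes at $\xi$, $\eta$, and let $(v_j)$, $(u_i)$ be orthonormal multitype bases. Then the normalized Jacobian matrix
$$M_\xi(z):=\Bigl(\delta_D(z)^{\frac1{m_j}-\frac1{n_i}}\langle df_z(v_j),u_i\rangle\Bigr)_{i,j}$$
is bounded in every $K$-region with vertex $\xi$, and its entry $(0,0)$ has a positive limit along the inner normal.
\end{theorem}

Here $v_0,u_0$ are the outer normals, $m_0=n_0=1$, and all other $m_j,n_i$ are at least $2$. For balls they equal $2$, and one recovers Rudin's estimates.

These theorems concern one boundary point at a time, and they leave two questions open. The first is to how many points they apply, that is, how large the set of all regular contact points can be. In the disc it can be the whole boundary. The second is whether the estimates are attained by a given map, since only one entry of $M_\xi$ is bounded from below. In this paper we show that the two questions have a common answer: the size of a set of regular contact points is controlled by the asymptotic rank of $M_\xi$ on that set.

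No convexity is needed for this, and the target is arbitrary. Let $D\subset\C^d$, $d\geq2$, be a bounded domain with $C^2$ boundary, let $X$ be a connected complex manifold with Carath\'eodory pseudodistance $c_X$, and fix $o\in X$. The {\sl Julia--Wolff--Carath\'eodory set} of a holomorphic map $f\colon D\to X$ is
$$J(f):=\Bigl\{\xi\in\partial D:\ \liminf_{z\to\xi}\bigl[-\log\delta_D(z)-c_X(f(z),o)\bigr]<+\infty\Bigr\}.$$
If $X$ is a bounded convex or strongly pseudoconvex domain with $C^2$ boundary, then both the Carath\'eodory and the Kobayashi distance from $o$ equal $-\log\delta_X+O(1)$ (see \cite{Abatebook,AT}). The condition then reads $\liminf_{z\to\xi}\delta_X(f(z))/\delta_D(z)<+\infty$. In particular, in the setting of Theorem \ref{AFthm}, $J(f)$ is the set of regular contact points.

We denote by $J_k(f)\subseteq J(f)$ the set of points where $f$ has {\sl asymptotic rank} at most $k$ (Definition \ref{defrank}). In the setting of Theorem \ref{AFthm} it contains every $\xi\in J(f)$ at which the minors of $M_\xi$ of order $k+1$ tend to zero along the normal. We write $\dim_H$ for the Euclidean Hausdorff dimension and $\dim_K$ for the packing dimension with respect to Kor\'anyi balls (Definition \ref{defdim}), normalized so that $\dim_K\partial D=2d$.

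\begin{theorem}\label{main}
Let $D\subset\C^d$ be a bounded pseudoconvex domain of finite D'Angelo type with $C^\infty$ boundary, or a bounded strongly pseudoconvex domain with $C^2$ boundary. Let $f\colon D\to X$ be holomorphic and let $1\leq k\leq d$. Then
$$\dim_KJ_k(f)\leq d+k.$$
In particular, if $f$ has rank at most $k$, for instance if $\dim X=k$, then
$$\dim_KJ(f)\leq d+k,\qquad \dim_HJ(f)\leq\min\Bigl\{d+k,\ \frac{3d+k-2}2\Bigr\}.$$
For every $k$ there is a holomorphic map $f\colon\B^d\to\B^k$ with $\dim_KJ(f)=d+k$.
\end{theorem}

\begin{corollary}\label{lower}
Let $f\colon D\to D'$ be as in Theorem \ref{AFthm}, with $\partial D$ of class $C^\infty$, and let $1\leq k<d$. At every regular contact point $\xi$ outside a set $E$ with $\dim_KE\leq d+k$, the matrix $M_\xi$ has a limit point of rank greater than $k$ along the inner normal. In particular, if $d=q$, then at every regular contact point outside a set $E$ with $\dim_KE\leq2d-1$ we have, along the inner normal,
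$$0<\limsup_{z\to\xi}\ \delta_D(z)^{\sum_j(\frac1{m_j}-\frac1{n_j})}\,|\det df_z|<+\infty.$$
\end{corollary}

For functions $f\colon\B^d\to\D$ there is a classical guess for the Euclidean dimension. If $f$ is Lipschitz, then $J(f)$ is the {\sl maximum modulus set} $\{\xi\in\partial\B^d:|f(\xi)|=1\}$. If $f$ is smooth up to the boundary, this set lies locally in a totally real manifold, so it has dimension at most $d$. We refer to Duchamp--Stout \cite{DS} and Nagel--Rosay \cite{NR} for the structure of maximum modulus manifolds. One could therefore expect $\dim_HJ(f)\leq d$ in general. This is false, and the Euclidean bound of Theorem \ref{main} is the right one.

\begin{theorem}\label{functions}
Let $D$ be as in Theorem \ref{main} and let $f\colon D\to\D$ be holomorphic. Then
$$\dim_HJ(f)\leq\begin{cases}5/2&\text{if }d=2,\\ d+1&\text{if }d\geq3.\end{cases}$$
For every $d\geq2$ equality holds for some $f\colon\B^d\to\D$ of class $C^1$ on $\overline{\B^d}$.
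\end{theorem}

More precisely, the classical bound $d$ is restored exactly at regularity $C^{3/2}$. In the next statement $C^{1,0}$ means $C^1$.

\begin{theorem}\label{holder}
Let $0\leq\gamma\leq1/2$. Among the holomorphic functions $f\colon\B^d\to\D$ of class $C^{1,\gamma}$ on $\overline{\B^d}$, the maximum of $\dim_H\{|f|=1\}$ is
$$\frac52-\gamma\quad\text{if }d=2,\qquad\qquad d-1+\frac2{1+2\gamma}\quad\text{if }d\geq3.$$
\end{theorem}

We add a few comments. We know of no earlier estimate for the dimension of $J(f)$ when $f$ has no boundary regularity, even in the ball. Finiteness of the dilation is essential, since Henriksen \cite{Hen} constructed peak sets of Hausdorff dimension $2d-1$ for functions continuous up to the boundary. Some condition on the type is also necessary: if a convex domain $D$ has an open piece of a real hyperplane in its boundary, then this piece lies in $J(f)$ for a suitable linear fractional function $f$. For $2\leq k<d$ we do not know whether the Euclidean bound in Theorem \ref{main} is sharp.

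The upper bound is proved by scaling around many contact points at once, in the spirit of Federer's dimension reduction \cite{Fed}. We use the weights of a strongly pseudoconvex point everywhere, and Catlin's stratification \cite{Cat1,Cat2} compensates for the degeneracy of the limit. In the limit every contact point produces a half-plane along which Julia's inequality is an equality. An argument related to the theorem of Harvey--Wells \cite{HW} on zero sets of strictly plurisubharmonic functions bounds the union of these half-planes.

For the examples we start from the fact, due to Duchamp--Stout \cite{DS}, that a $d$-dimensional maximum modulus manifold is foliated by complex tangential leaves. We describe a family of such leaves by a holomorphic generating function, and recover $f$ by a complex Legendre transform. The contact condition becomes linear, so we can take a Weierstrass series as generating function. Its dimension is computed by the probabilistic method of Hunt \cite{Hunt}. The value $5/2$ also occurs, in a setting without holomorphic functions, in the intrinsic regular surface of the Heisenberg group constructed by Kirchheim--Serra Cassano \cite{KSC}.

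\section{Preliminaries}

The following notation is used throughout.
\begin{itemize}
\item Points of $\C^d$ are written $z=(z_0,w)\in\C\times\C^{d-1}$, and $e_0=(1,0)$. The Hermitian product is $\langle a,b\rangle$, the Euclidean norm is $|a|$, and $a\cdot b=\sum a_jb_j$.
\item $\H=\{\Re\zeta>0\}$ is the right half-plane, and $c_\D(0,t)=\log\frac{1+t}{1-t}$.
\item $D$ is a bounded domain with $C^2$ boundary, and $\nu_\xi$ is the inner unit normal at $\xi$. The map $\xi\mapsto\nu_\xi$ is Lipschitz. We fix $R>0$ such that all the balls with center $\xi+R\nu_\xi$ and radius $R$ lie in $D$.
\item The Cayley transform $(z_0,w)\mapsto\bigl(\frac{1-z_0}{1+z_0},\frac w{1+z_0}\bigr)$ maps $\B^d$ onto the Siegel domain $\mathcal S_d=\{\Re z_0>|w|^2\}$, and $e_0$ to $0$.
\item $C$ and $c$ denote positive constants which may change from line to line.
\end{itemize}

The {\sl Kor\'anyi ball} with center $\xi\in\partial D$ and radius $r$ is
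$$B(\xi,r):=\{\eta\in\partial D:\ |\eta-\xi|<r,\ |\langle\eta-\xi,\nu_\xi\rangle|<r^2\}.$$
We need two standard properties (see \cite{Stein}). There is $C_0\geq1$ such that, for $0<r\leq1$,
\begin{gather}
B(\xi,r)\cap B(\eta,r)\neq\varnothing\ \Longrightarrow\ B(\eta,r)\subseteq B(\xi,C_0r),\label{engulf}\\
\operatorname{area}B(\xi,r)\geq C_0^{-1}r^{2d}.\label{area}
\end{gather}

\begin{definition}[Kor\'anyi dimension]\label{defdim}
For $E\subseteq\partial D$ let $N(E,r)$ be the least number of Kor\'anyi balls of radius $r$ which cover $E$. We define $\dim_KE$ as the infimum of all $s$ such that $E$ is a countable union of sets $E_i$ with $N(E_i,r)=O(r^{-s})$ as $r\to0$.
\end{definition}

This dimension is stable under countable unions, and it dominates the Hausdorff dimension defined by the same balls. The set $B(\xi,r)$ is covered by one Euclidean ball of radius $r$, and also by $O(r^{-(2d-2)})$ Euclidean balls of radius $r^2$. Hence, as in \cite{BRSC},
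\begin{equation}\label{comparison}
\dim_HE\leq\min\bigl\{\dim_KE,\ \tfrac12\dim_KE+d-1\bigr\}.
\end{equation}

\begin{definition}
A $C^1$ submanifold $\Sigma\subseteq\partial D$ has {\sl holomorphic dimension zero} if for every $\xi\in\Sigma$ the Levi form of $\partial D$ is positive definite on $T_\xi\Sigma\cap iT_\xi\Sigma$.
\end{definition}

Finite type enters only through the following consequence of Catlin's stratification by the multitype \cite{Cat1,Cat2}.

\begin{theorem}[Catlin]\label{catlin}
The boundary of a bounded pseudoconvex domain of finite type with $C^\infty$ boundary is a countable union of submanifolds of holomorphic dimension zero.
\end{theorem}

If $D$ is strongly pseudoconvex, then $\partial D$ itself has holomorphic dimension zero.

\section{Regular contact points and asymptotic rank}

Let $f\colon D\to X$ be holomorphic. We first show that each point of $J(f)$ is detected by a single function on $X$.

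\begin{lemma}\label{detect}
For every $\xi\in J(f)$ there is a holomorphic function $g_\xi\colon X\to\H$ such that
$$\lim_{t\to0^+}\frac{g_\xi(f(\xi+t\nu_\xi))}t=1.$$
\end{lemma}

\begin{proof}
By the definitions of $J(f)$ and $c_X$, there are points $z_n\to\xi$ and holomorphic functions $g_n\colon X\to\H$ with $g_n(o)=1$ and $0<g_n(f(z_n))\leq C\delta_D(z_n)$. Write $z_n=\xi_n+t_n\nu_{\xi_n}$ with $\xi_n\in\partial D$ and $t_n=\delta_D(z_n)$. Harnack's inequality in the disc $\{|\zeta-R|<R\}$ gives
$$\Re g_n(f(\xi_n+t\nu_{\xi_n}))\leq\frac{2t}{t_n}\,g_n(f(z_n))\leq2Ct,\qquad t_n\leq t\leq R.$$
A subsequence of $(g_n)$ converges to some $g\colon X\to\H$, and $\Re g(f(\xi+t\nu_\xi))\leq2Ct$ for $0<t\leq R$. The function $h=(1-g)/(1+g)\colon X\to\D$ thus satisfies $1-|h(f(\xi+t\nu_\xi))|=O(t)$. By \eqref{classical}, applied in the same disc, there are $\eta\in\partial\D$ and $\alpha>0$ such that $g_\xi:=(1-\bar\eta h)/\alpha$ has the required limit.
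\end{proof}

For $\xi\in\partial D$ and $t>0$ let $R_{\xi,t}$ be the linear map which multiplies $\C\nu_\xi$ by $t$ and $T^\C_\xi\partial D$ by $\sqrt t$.

\begin{definition}[Asymptotic rank]\label{defrank}
For $0<t\leq R$ set
$$\Delta_j(\xi,t):=\sup\Bigl|R_{\xi,t}^*\bigl(d(g_1\circ f)\wedge\dots\wedge d(g_j\circ f)\bigr)_{\xi+t\nu_\xi}\Bigr|,$$
where the supremum is over all holomorphic $g_1,\dots,g_j\colon X\to\D$. We say that $f$ has {\sl asymptotic rank at most $k$} at $\xi$ if $\Delta_{k+1}(\xi,t)\to0$ as $t\to0$. The set of points of $J(f)$ with this property is denoted by $J_k(f)$.
\end{definition}

If $f$ has rank at most $k$, then $\Delta_{k+1}\equiv0$ and $J_k(f)=J(f)$.

\begin{lemma}\label{minors}
In the setting of Theorem \ref{AFthm}, assume that all minors of order $k+1$ of $M_\xi(\xi+t\nu_\xi)$ tend to $0$ as $t\to0$. Then $\xi\in J_k(f)$.
\end{lemma}

\begin{proof}
Let $z=\xi+t\nu_\xi$ with $t$ small. By \cite[Sections 7 and 10]{AF} the points $f(z)$ stay in a $K$-region with vertex $\eta$. There the Kobayashi--Royden length of $u_i$ is $O(\delta_{D'}^{-1/n_i})$, by \cite[Theorem 8.2]{AF}. Since $f$ does not expand the Kobayashi distance, $\delta_{D'}(f(z))\geq ct$. Hence the numbers $t^{1/n_i}dg_{f(z)}(u_i)$ are bounded, uniformly in $t$ and in $g\colon D'\to\D$. Now
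$$d(g\circ f)_z(R_{\xi,t}v_j)=t^{a_j}\sum_it^{1/n_i}dg_{f(z)}(u_i)\,M_\xi(z)_{ij},$$
where $a_0=0$ and $a_j=\frac12-\frac1{m_j}\geq0$ for $j\geq1$. The Cauchy--Binet formula gives $\Delta_{k+1}(\xi,t)\to0$.
\end{proof}

\section{The scaling model}

In this section $Q$ is a real quadratic form on $\C^{d-1}$, and
$$\rho(z_0,w):=\Re z_0-Q(w),\qquad\Omega:=\{\rho>0\}.$$
We denote by $\mathcal L(Y)=\sum Q_{w_l\bar w_m}Y_l\bar Y_m$ the Levi form of $Q$. For $A\subseteq\C^{d-1}$ we set $\widehat A:=\Omega\cap(\C\times A)$, which is a union of half-planes.

\begin{lemma}\label{juliaeq}
Let $(b,a)\in\partial\Omega$, and let $G\colon\Omega\to\H$ be holomorphic with $G(b+t,a)=t$ for all $t>0$. Then $dG=2\partial\rho$ at every point of $\Omega\cap\{w=a\}$.
\end{lemma}

\begin{proof}
Fix $(z_0,w)\in\Omega$. For large $t$ the domain $\Omega$ contains the product of the disc with center $t$ and radius $t/2$ and the ball with center $0$ and radius $c\sqrt t$. If this product is rescaled to unit size, both $(z_0+t,w)$ and $(b+t,a)$ tend to its center as $t\to\infty$. Harnack's inequality thus gives $\Re G(z_0+t,w)/t\to1$.

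By Harnack's inequality in a half-plane, the quotient $(\Re G/\rho)(z_0+t,w)$ is non-increasing in $t$. Therefore $\Re G\geq\rho$ on $\Omega$. Since $G(z_0,a)=z_0-b$, equality holds on $\{w=a\}$, and so the differentials of $\Re G$ and $\rho$ agree there.
\end{proof}

The number $d+k$ comes from the next result.

\begin{proposition}\label{model}
Let $W\subseteq\C^{d-1}$ be a real subspace such that $\mathcal L$ is positive definite on $W\cap iW$. Let $A\subseteq W$ be bounded, and let $\mathcal G$ be a family of holomorphic functions on $\Omega$. Assume that for every $x\in\widehat A$:
\begin{itemize}
\item[(a)] there is $G\in\mathcal G$ with $dG_x=2\partial\rho_x$;
\item[(b)] the covectors $dG_x$, $G\in\mathcal G$, span a space of dimension at most $k$.
\end{itemize}
Then $\dim_HA\leq d+k-2$.
\end{proposition}

\begin{proof}
Call a set {\sl thin} if it is covered by countably many real analytic submanifolds of dimension at most $d+k$. Since $\widehat A$ contains the product of a disc with $A$, it suffices to show that $\widehat A$ is thin.

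Suppose it is not. Among the connected real analytic submanifolds $N\subseteq\Omega\cap(\C\times W)$ such that $\widehat A\cap N$ is not thin, choose one of least dimension. Then $\dim N>d+k$. The zeros of a nonzero real analytic function on $N$ lie in countably many real analytic hypersurfaces of $N$. By minimality we conclude that
\begin{equation}\label{unique}
\text{a real analytic function on $N$ which vanishes on $\widehat A\cap N$ vanishes on $N$.}
\end{equation}

Below, forms are regarded as functions on $N$ with values in $\Lambda^*(\C^d)^*$; they are not pulled back to $N$. Let $j$ be the largest integer such that, for some $G_1,\dots,G_j\in\mathcal G$, the form $\omega=dG_1\wedge\dots\wedge dG_j$ does not vanish identically on $N$. By (a) we have $j\geq1$, and by (b) and \eqref{unique} we have $j\leq k$. The maximality of $j$ and (a) give $\omega\wedge\partial\rho=0$ on $\widehat A\cap N$, hence on $N$.

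Choose $x\in N$ with $\omega_x\neq0$. Near $x$ there are smooth functions $c_l$ on $N$ such that
\begin{equation}\label{span}
\partial\rho=c_1\,dG_1+\dots+c_j\,dG_j\qquad\text{at the points of }N.
\end{equation}
The space $T_xN\cap iT_xN$ has complex dimension at least $\dim N-d>k$. So it contains a vector $Y=(Y_0,Y')\neq0$ with $(dG_l)_x(Y)=0$ for all $l$. Notice that $Y'\in W\cap iW$.

Evaluate \eqref{span} on the constant vector $Y$, and apply at $x$ the operator $\bar Y=\sum\bar Y_l\,\partial/\partial\bar z_l$. This is legitimate because $Y$ and $iY$ are both tangent to $N$ at $x$. The functions $dG_l(Y)$ are holomorphic and vanish at $x$, so the right-hand side gives $0$. The left-hand side gives $-\mathcal L(Y')$. Hence $Y'=0$. But then \eqref{span} yields $Y_0=2\partial\rho_x(Y)=0$, a contradiction.
\end{proof}

\section{Scaling}

Fix $f\colon D\to X$, an integer $k\geq1$, and functions $g_\eta$, $\eta\in J(f)$, as in Lemma \ref{detect}. Fix also a compact subset $\Sigma_0$ of a submanifold $\Sigma\subseteq\partial D$ of holomorphic dimension zero.

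\begin{definition}
Let $n\geq1/R$ be an integer and let $0<r\leq1/n$. A set $E\subseteq\Sigma_0\cap J(f)$ is {\sl $(n,r)$-flat} if for all $\eta\in E$ and $0<t\leq nr^2$,
\begin{equation}\label{flat}
|g_\eta(f(\eta+t\nu_\eta))-t|\leq\frac tn,\qquad\Delta_{k+1}(\eta,t)\leq\frac1n.
\end{equation}
\end{definition}

An $(n,r)$-flat set is $(n,r')$-flat for all $r'<r$.

Suppose that for every large $n$ we are given an $(n,r_n)$-flat set $E_n$ and a point $\xi_n\in E_n$. Choose unitary maps $U_n$ with $U_n\nu_{\xi_n}=e_0$, and set
$$\Lambda_n(z_0,w)=(r_n^{-2}z_0,r_n^{-1}w),\qquad T_n(z)=\Lambda_nU_n(z-\xi_n).$$
Let $\pi_n$ be the $w$-component of $T_n$. The sets $A_n:=\pi_n(E_n\cap B(\xi_n,r_n))$ lie in the unit ball of $\C^{d-1}$.

\begin{proposition}\label{scaling}
Along a subsequence, $\overline{A_n}$ converges in the Hausdorff distance to a compact set $A$ with $\dim_HA\leq d+k-2$.
\end{proposition}

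\begin{proof}
We may assume that $\overline{A_n}\to A$, $\xi_n\to\xi\in\Sigma_0$ and $U_n\to U$. Let $\varrho$ be a $C^2$ defining function which is positive in $D$. By Taylor's formula, locally uniformly on $\C^d$,
$$\frac{\varrho\circ T_n^{-1}}{r_n^2\,|\nabla\varrho(\xi_n)|}\longrightarrow\rho=\Re z_0-Q(w).$$
Here $Q$ is a real quadratic form whose Levi form $\mathcal L$ corresponds, through $U$, to a positive multiple of the Levi form of $\partial D$ at $\xi$. Every compact subset of $\Omega=\{\rho>0\}$ is eventually contained in $T_n(D)$.

Set $W=\{w:U^{-1}(0,w)\in T_\xi\Sigma\}$. Then $\mathcal L$ is positive definite on $W\cap iW$. For $a\in A$ choose $\eta_n^a\in E_n\cap B(\xi_n,r_n)$ with $\pi_n(\eta_n^a)\to a$. Then $(\eta^a_n-\xi_n)/r_n\to U^{-1}(0,a)$. Since $\Sigma$ is $C^1$, this shows that $A\subseteq W$.

Let $A_0$ be a countable dense subset of $A$. By a diagonal argument we may assume that for every $a\in A_0$ the points $T_n(\eta_n^a)$ converge. The limit has the form $(b_a,a)\in\partial\Omega$ with $|b_a|\leq1$. We have
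\begin{equation}\label{normals}
|\nu_{\eta_n^a}-\nu_{\xi_n}|\leq Cr_n,
\end{equation}
and hence, for every $t>0$,
$$x_n^a(t):=T_n(\eta_n^a+tr_n^2\nu_{\eta_n^a})\longrightarrow(b_a+t,a).$$
By \eqref{flat} the functions
$$G_n^a:=r_n^{-2}\,g_{\eta_n^a}\circ f\circ T_n^{-1}\colon T_n(D)\to\H$$
satisfy $G_n^a(x_n^a(t))\to t$. By Montel's theorem and a second diagonal argument, we may assume that for all $a\in A_0$ they converge to a function $G^a\colon\Omega\to\H$ with $G^a(b_a+t,a)=t$. By Lemma \ref{juliaeq}, the family $\{G^a:a\in A_0\}$ satisfies condition (a) of Proposition \ref{model} on $\widehat{A_0}$.

We now check condition (b). Fix $a,a_0,\dots,a_k\in A_0$ and $t>0$. By \eqref{normals} the linear maps $\Lambda_nU_nR_{\eta_n^a,tr_n^2}$ are bounded. Their determinants have modulus $t^{(d+1)/2}$, so their inverses are bounded too. Each function $(1-G_n^{a_l})/(1+G_n^{a_l})$ has the form $g\circ f\circ T_n^{-1}$ with $g\colon X\to\D$. So by \eqref{flat} the exterior product of the differentials of these $k+1$ functions at $x_n^a(t)$ tends to zero. It follows that
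$$dG^{a_0}\wedge\dots\wedge dG^{a_k}=0$$
at the points $(b_a+t,a)$, $t>0$. By holomorphicity the same holds on $\Omega\cap\{w=a\}$. Thus (b) holds on $\widehat{A_0}$.

Finally, the points $(b_a+1,a)$ lie in a compact subset of $\Omega$, and $G^a=1$ there. Hence the closure $\mathcal G$ of $\{G^a:a\in A_0\}$ is compact for locally uniform convergence. Conditions (a) and (b) therefore pass to $\mathcal G$ and to all points of $\widehat A$, and Proposition \ref{model} applies.
\end{proof}

\begin{corollary}\label{cover}
Let $s>d+k$. There is $n$ with the following property. If $E$ is $(n,r)$-flat and $\xi\in E$, then $E\cap B(\xi,r)$ is covered by finitely many balls $B(\eta_i,r_i)$ with
$$\eta_i\in E,\qquad\frac rn\leq r_i\leq\frac r2,\qquad\sum_ir_i^s\leq r^s.$$
\end{corollary}

\begin{proof}
Otherwise there is a counterexample $(E_n,\xi_n,r_n)$ for every large $n$. Pass to a subsequence and let $A$ be as in Proposition \ref{scaling}. Given $0<\varepsilon<1$, we can cover $A$ by finitely many open Euclidean balls $B_i$ with radii $\theta_i$ such that $\sum\theta_i^{s-2}<\varepsilon$. For large $n$ they cover $A_n$.

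For each $i$ take a maximal family of pairwise disjoint balls $B(\eta,\theta_ir_n)$ with centers in $E_n\cap B(\xi_n,r_n)\cap\pi_n^{-1}(B_i)$. By \eqref{engulf} these balls lie in $B(\xi_n,C_0r_n)\cap\pi_n^{-1}(2B_i)$, where $2B_i$ is the concentric ball of double radius. This set has area at most $C\theta_i^{2d-2}r_n^{2d}$, because near $\xi_n$ the boundary is a graph over its tangent hyperplane. By \eqref{area} the family has at most $C\theta_i^{-2}$ members.

By maximality and \eqref{engulf}, the balls $B(\eta,C_0\theta_ir_n)$ from all these families cover $E_n\cap B(\xi_n,r_n)$. The sum of the $s$-th powers of their radii is at most $C\varepsilon r_n^s$. If $\varepsilon$ is small and then $n$ is large, this cover has all the required properties, which is a contradiction.
\end{proof}

\section{The dimension theorem}

\subsection{Proof of the upper bounds}
By Theorem \ref{catlin}, $\partial D$ is a countable union of compact sets $\Sigma_0$ as in the previous section. Fix one of them, fix $s>d+k$, and let $n$ be given by Corollary \ref{cover}. By Lemma \ref{detect} and Definition \ref{defrank}, the set $\Sigma_0\cap J_k(f)$ is a countable union of sets $E$, each of which is $(n,r_0)$-flat for some $r_0>0$.

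Cover such a set $E$ by finitely many balls of radius $r_0$ centered in $E$, and let $r<r_0$. As long as some ball of the cover has radius greater than $r$, replace it by the balls given by Corollary \ref{cover}. The process ends, since radii are at least halved at each step. The sum of the $s$-th powers of the radii never increases, and all final radii lie in $[r/n,r]$. Hence $N(E,r)=O(r^{-s})$.

This proves that $\dim_KJ_k(f)\leq d+k$. The Euclidean bounds in Theorems \ref{main} and \ref{functions} follow from \eqref{comparison}. Corollary \ref{lower} follows from Lemma \ref{minors} and the boundedness of $M_\xi$. \qed

\subsection{Examples}
The next example completes the proof of Theorem \ref{main}.

\begin{example}
Let $\rho_d=\Re z_0-|w|^2$ be the defining function of $\mathcal S_d$, and let
$$f(z_0,w)=(z_0+w_k^2+\dots+w_{d-1}^2,\ w_1,\dots,w_{k-1}).$$
Then $\rho_k\circ f=\rho_d+2\sum_{j\geq k}(\Re w_j)^2$, so $f$ maps $\mathcal S_d$ to $\mathcal S_k$. After Cayley transforms, $J(f)$ contains the image $M$ of $\partial\mathcal S_d\cap\{\Re w_j=0,\ j\geq k\}$. This manifold has dimension $d+k-1$ and is transverse to the complex tangent spaces. Locally, its intersection with a Kor\'anyi ball of radius $r$ therefore has volume $O(r^{d+k})$. It follows that $\dim_KM\geq d+k$. Composing $f$ with the inclusion $\B^k\subset\B^d$ shows that Corollary \ref{lower} is sharp as well.
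\end{example}

\section{Maximum modulus sets}

In this section we prove Theorem \ref{holder}. The case $\gamma=0$ is the sharpness statement of Theorem \ref{functions}. We set $n=d-1$ and
\begin{equation}\label{beta}
H=\frac12+\gamma,\qquad\beta_0=\min\Bigl\{\frac1H,\ 1+n(1-H)\Bigr\}.
\end{equation}
The value claimed in Theorem \ref{holder} is $n+\beta_0$. We may assume that $\gamma<1/2$. Indeed, the upper bound for $\gamma=1/2$ follows by letting $\gamma\to1/2$, and it is attained by $d^{d/2}z_0z_1\cdots z_n$.

\subsection{First step: the upper bound}
For $\gamma=0$ this has already been proved. Let $0<\gamma<1/2$, let $E=\{|f|=1\}=J(f)$, and let $\xi\in E$. By a rotation and the Cayley transform we regard $f$ as a function on $\mathcal S_d$, with $\xi=0$. All estimates below hold on a fixed bounded set, uniformly in $\xi$.

Let $\rho=\Re z_0-|w|^2$, $\partial_0=\partial/\partial z_0$ and $L_l=\partial/\partial w_l+2\bar w_l\partial_0$. These vector fields commute, and $\bar L_mL_lf=2\delta_{lm}\partial_0f$. We write $L^m$ for any product of $m$ of the fields $L_l$. Since $|f|$ is maximal on $E$, we have $L_lf=0$ on $E$. The Schwarz lemma gives $|\partial_0f(0)|\geq c$.

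Since $f\in C^{1,\gamma}$, we have $|\partial_0^2f|\leq C\rho^{\gamma-1}$. On the affine slice $a\mapsto z+(2\bar w\cdot a,a)$ through $z=(z_0,w)$ the function $\rho$ equals $\rho(z)-|a|^2$. Cauchy's estimates on this slice give $|\partial_0^2L^mf|\leq C\rho^{\gamma-1-m/2}$. Integrating in $\Re z_0$ we obtain
\begin{equation}\label{third}
|\partial_0Lf|+|L^3f|\leq C\rho^{\gamma-1/2}.
\end{equation}

Let $\eta=(z_0,w)\in E$ with $|z_0|\leq r^2$ and $|w|\leq r$, where $r$ is small. By \eqref{third}, $Lf=O(r^{2H})$ at the points $r^2e_0$ and $\eta+r^2e_0$. It follows that $Lf=O(r^{2H})$ also at $(r^2+|w|^2,w)$, which differs from the latter point by $O(r^2)$ in $\Im z_0$.

The path $t\mapsto(r^2+t^2|w|^2,tw)$, $0\leq t\leq1$, lies in $\{\rho=r^2\}$ and has velocity $\sum(w_mL_m+\bar w_m\bar L_m)$. By \eqref{third} the second derivative of $Lf$ along this path is $O(r^{2H})$. Taylor's formula at $t=0$ now gives
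$$\Psi w:=Bw+2\alpha\bar w=O(r^{2H}),$$
where $B=(L_mL_lf(r^2e_0))$ is a complex matrix and $\alpha=\partial_0f(r^2e_0)$ satisfies $|\alpha|\geq c$.

The real linear map $\Psi$ satisfies $|\Psi a|^2+|\Psi(ia)|^2\geq8|\alpha|^2|a|^2$. Let $Z$ be the span of the eigenvectors of $\Psi^T\Psi$ with eigenvalues smaller than $4|\alpha|^2$. Then $Z$ contains no complex line, so $\dim_\R Z\leq n$. Moreover $\operatorname{dist}(w,Z)=O(r^{2H})$.

Thus, in the coordinates $(\Im z_0,w)$ of the boundary, $E\cap B(\xi,r)$ lies in a box with $n$ sides of length $Cr$, $n$ sides of length $Cr^{2H}$ and one side of length $Cr^2$. It is covered by $O(r^{-n(2H-1)})$ Euclidean balls of radius $r^{2H}$, and also by $O(r^{-n(3-2H)})$ Euclidean balls of radius $r^2$. By Theorem \ref{main}, $\dim_KE\leq n+2$, and by \eqref{engulf} the covering Kor\'anyi balls can be centered in $E$. Hence
$$\dim_HE\leq\min\Bigl\{\frac{n+2+n(2H-1)}{2H},\ \frac{n+2+n(3-2H)}2\Bigr\}=n+\beta_0.$$

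\subsection{Second step: a generating function}
From now on $0\leq\gamma<1/2$. Consider the covering map $\Pi\colon\C\times\C^n\to(\C^*)^d$,
$$\Pi(\zeta,w)=d^{-1/2}e^{i\zeta}\bigl(e^{-i(w_1+\dots+w_n)},e^{iw_1},\dots,e^{iw_n}\bigr).$$
Its deck transformations are translations by elements of $\frac{2\pi}d\Z^d$. We have
$$\rho(\zeta,w):=-\log|\Pi(\zeta,w)|=\Im\zeta-\psi(\Im w),\qquad\psi(v):=\frac12\log\frac{e^{2\sum v_l}+\sum e^{-2v_l}}d.$$
So $\Pi^{-1}(\B^d)$ is the convex tube $\mathcal T=\{\rho>0\}$.

The function $\psi$ is Lipschitz and real analytic, its Hessian is positive definite, and $\psi(0)=0$, $\nabla\psi(0)=0$. Hence $\psi$ and $V:=(\nabla\psi)^{-1}$ extend holomorphically to a neighborhood of $0\in\C^n$. Set $m(y)=\min\{|y|^2,|y|\}$. By convexity there is $c_0>0$ such that
\begin{equation}\label{convex}
\psi(v+y)-\psi(v)-\nabla\psi(v)\cdot y\geq4c_0\,m(y),\qquad v,y\in\R^n,\ |v|\leq1.
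\end{equation}
We write $s=\sigma+i\tau\in\C$ and $u=x+iy\in\C^n$, and we set
$$\mathcal U:=\{(s,u):\ \tau>c_0\,m(y)\}.$$

Choose smooth $2\pi$-periodic real functions $b_0,b_1$ such that $|b_1|\leq b_0$, $b_0$ vanishes on an open interval, and $b_1$ is nonzero and has mean zero. Let $h_0,h_1$ be bounded $2\pi$-periodic holomorphic functions on the upper half-plane, smooth up to the boundary, with $\Im h_l=-b_l$ on $\R$. Since $b_1$ has mean zero, we can require that $h_1(i\infty)=0$. Then $h_0-h_0(i\infty)$, $h_1$ and their derivatives are $O(e^{-\tau})$. Where $b_0$ vanishes, $h_1$ is real, and by reflection it is not constant on any such interval. So there is a compact interval $I$ of length $0<|I|<\pi$ on which $b_0=0$ and $h_1'\neq0$.

Let $\lambda_j=j!$, and fix $j_0\geq d$ such that $c_0\lambda_{j_0}\geq2$ and $|I|j_0^2\geq8\pi$. Given a small $\varepsilon>0$ and coefficients $a_{jl},a'_{jl}\in[0,1]$, set
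$$\varepsilon_j=\varepsilon\,2^{-j}\lambda_j^{-2\gamma},\qquad P_j(u)=\frac1{4n}\sum_{l=1}^n(a_{jl}\cos u_l+a'_{jl}\sin u_l).$$
Our generating function is
$$S(s,u):=s+\sum_{j\geq j_0}\frac{\varepsilon_j}{\lambda_j^2}\Bigl[h_0(\lambda_j^2s)+h_1(\lambda_j^2s)P_j(\lambda_ju)\Bigr].$$
In this step and the next, constants do not depend on $\varepsilon$ or on the coefficients.

On $\overline{\mathcal U}$ we have $\lambda_j|y|-\lambda_j^2\tau/2\leq1/(2c_0)$. Let $S_j$ be the $j$-th term of the series minus the constant $\varepsilon_j\lambda_j^{-2}h_0(i\infty)$. Then
\begin{equation}\label{terms}
|\partial_s^a\nabla_u^bS_j|\leq C\varepsilon_j\lambda_j^{2a+b-2}e^{-\lambda_j^2\tau/2}\quad\text{on }\overline{\mathcal U},\qquad a,b\leq2.
\end{equation}
Set $p:=\nabla_uS$. It follows that $S$, $\partial_sS$, $p$ and $\nabla_up$ are holomorphic in $\mathcal U$ and continuous on $\overline{\mathcal U}$, with
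\begin{equation}\label{small}
|S-s|+|\partial_sS-1|+|p|+|\nabla_up|\leq C\varepsilon.
\end{equation}
Moreover, for real $x$,
\begin{equation}\label{half}
|p(\sigma+i\tau,x)-p(\sigma,x)|\leq C\sum_j\varepsilon_j\min\{\lambda_j^{-1},\lambda_j\tau\}\leq C\varepsilon\sqrt\tau.
\end{equation}

Define $\Theta\colon\overline{\mathcal U}\to\C\times\C^n$ by
$$\Theta(s,u)=(\zeta,w):=\bigl(S+i\psi(V(p)),\ u+iV(p)\bigr).$$
Since $\nabla\psi(V(p))=p$, we have the identity
\begin{equation}\label{contact}
d\zeta-p\cdot dw=\partial_sS\,ds.
\end{equation}
Finally, let
$$\mathcal C:=\{\sigma\in\R:\ \lambda_j^2\sigma\in I+2\pi\Z\text{ for all }j\geq j_0\}.$$
Both $S$ and $p$ are real on $\mathcal C\times\R^n$.

\begin{lemma}\label{key}
If $\varepsilon$ is small, then
\begin{itemize}
\item[(i)] $\rho(\Theta(s,u))\leq2\tau-3c_0\,m(y)$ on $\overline{\mathcal U}$;
\item[(ii)] $\rho(\Theta(\sigma+i\tau,x))\geq\tau/2$ for $\sigma\in\mathcal C$, $x\in\R^n$ and $\tau\geq0$.
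\end{itemize}
\end{lemma}

\begin{proof}
Write $p=p(s,u)$ and $v=V(\Re p)$. The maps $V$ and $\psi\circ V$ are real on real points, and $\psi$ is Lipschitz. Hence
\begin{equation}\label{expand}
\rho(\Theta(s,u))=\Im S(s,u)+\psi(v)-\psi(v+y)+O(|\Im p|^2).
\end{equation}
If $\sigma\in\mathcal C$ and $y=0$, then by \eqref{small} and \eqref{half} the right-hand side is $\tau+O(\varepsilon\tau)$. This proves (ii).

In general, \eqref{convex} and \eqref{expand} give
$$\rho(\Theta(s,u))\leq\Im\bigl(S(s,u)-ip\cdot y\bigr)-4c_0\,m(y)+C|\Im p|^2.$$
The segment from $(s,u)$ to $(s,x)$ lies in $\overline{\mathcal U}$. So by \eqref{small} and \eqref{half},
\begin{gather*}
S(s,u)-ip\cdot y=S(s,x)+O(\varepsilon m(y))=S(\sigma,x)+i\tau+O\bigl(\varepsilon\tau+\varepsilon m(y)\bigr),\\
|p-p(\sigma,x)|^2\leq C\varepsilon^2\bigl(\tau+m(y)\bigr).
\end{gather*}
For small $\varepsilon$ we obtain
$$\rho(\Theta(s,u))\leq2\tau-3c_0\,m(y)+\Im S(\sigma,x)+C|\Im p(\sigma,x)|^2.$$
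It remains to show that the last two terms have a non-positive sum. Set $e(\sigma)=\sum_j\varepsilon_j\lambda_j^{-2}b_0(\lambda_j^2\sigma)$. Since $|b_1|\leq b_0$ and $|P_j|\leq1/2$ on $\R^n$, we have $\Im S(\sigma,x)\leq-e(\sigma)/2$. By the Cauchy--Schwarz inequality,
$$|\Im p(\sigma,x)|^2\leq\Bigl(\sum_j\varepsilon_j\lambda_j^{-1}b_0(\lambda_j^2\sigma)\Bigr)^2\leq C\varepsilon\,e(\sigma).$$
This proves (i).
\end{proof}

\subsection{Third step: the function}

\begin{proposition}\label{function}
If $\varepsilon$ is small, then for every choice of the coefficients there is a holomorphic function $f\colon\B^d\to\D$, of class $C^{1,\gamma}$ on $\overline{\B^d}$, whose maximum modulus set contains $\Pi(\Theta(\mathcal C\times\R^n))$.
\end{proposition}

\begin{proof}
We first invert $\Theta$. If $d\Theta(\dot s,\dot u)=0$ at a point of $\mathcal U$, then $\dot s=0$ by \eqref{contact}, and then $\dot u=0$ by \eqref{small}. So $\Theta$ is a local biholomorphism on $\mathcal U$. It is proper on $\overline{\mathcal U}$, because it differs from the identity by $O(\varepsilon)$. By Lemma \ref{key}(i), $\Theta(\partial\mathcal U)$ does not meet $\mathcal T$. Hence $\Theta^{-1}(\mathcal T)$ is a nonempty open subset of $\mathcal U$, and $\Theta\colon\Theta^{-1}(\mathcal T)\to\mathcal T$ is a covering.

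For large $t$, all preimages of $(it,0)$ lie in the unit ball centered at that point. On this ball $\|d\Theta-\mathrm{id}\|<1/2$ by \eqref{terms}, so $\Theta$ is injective there. The covering therefore has one sheet. Denote its inverse by $(F,\Phi)\colon\mathcal T\to\mathcal U$. By Lemma \ref{key}(i) and \eqref{contact},
\begin{equation}\label{dF}
\Im F\geq\frac\rho2,\qquad dF=\frac{d\zeta-p\cdot dw}{\partial_sS},
\end{equation}
where $p$ and $\partial_sS$ are evaluated at $(F,\Phi)$.

Since $d$ divides every $\lambda_j$, the map $\Theta$ commutes with translations by $\frac{2\pi}d\Z^d$. So $\exp(id\,F)$ descends to a holomorphic function
\begin{equation}\label{fform}
f=d^{d/2}z_0z_1\cdots z_n\,\exp\bigl(id\,(F-\zeta)\bigr)
\end{equation}
on $\B^d\cap(\C^*)^d$, where $d$ in the exponent is the dimension. As $F-\zeta$ is bounded, $f$ extends to a holomorphic function $\B^d\to\D$ which vanishes on the coordinate hyperplanes.

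We show that $f\in C^1(\overline{\B^d})$. By \eqref{dF}, $F$ is Lipschitz on the convex set $\mathcal T$, so it extends to $\overline{\mathcal T}$. For fixed $s$, the map $u\mapsto u+iV(p(s,u))$ is injective on the convex set $\{u:(s,u)\in\overline{\mathcal U}\}$, by \eqref{small}. Hence $\Phi$ has only one cluster value at each point of $\partial\mathcal T$. Thus $\Phi$, and with it the differential of $F$, extends continuously to $\overline{\mathcal T}$. When $z$ approaches a coordinate hyperplane we have $\Im F\to+\infty$. By \eqref{terms}, $F-\zeta$ and the differential of $F$ then have limits. The fields $z_l\,\partial/\partial z_l$ have constant coefficients in the coordinates $(\zeta,w)$. Therefore \eqref{fform} shows that each $\partial f/\partial z_l$ extends continuously to the coordinate hyperplanes as well.

Now let $\gamma>0$. Differentiating $w=\Phi+iV(p(F,\Phi))$ gives $|\partial_\zeta\Phi|\leq C|\partial_sp|$. By \eqref{dF} and \eqref{terms},
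$$|\partial_\zeta^2F|\leq C\bigl(|\partial_s^2S|+|\partial_sp|^2\bigr)\leq C(\Im F)^{\gamma-1}\leq C\rho^{\gamma-1}.$$
The radial derivative $\mathcal R=\sum z_l\,\partial/\partial z_l$ equals $-i\partial_\zeta$, so $|\mathcal R^2f|\leq C(1-|z|)^{\gamma-1}$. Cauchy's estimates bound $(\mathcal R+2)^2\nabla^2f=\nabla^2\mathcal R^2f$ by $C(1-|z|)^{\gamma-3}$. Two radial integrations give $|\nabla^2f|\leq C(1-|z|)^{\gamma-1}$. By the Hardy--Littlewood lemma, $f\in C^{1,\gamma}(\overline{\B^d})$.

Finally let $(\sigma,x)\in\mathcal C\times\R^n$. By Lemma \ref{key}(ii), $\Theta(\sigma+i\tau,x)\in\mathcal T$ for $\tau>0$, and $F$ takes the value $\sigma+i\tau$ there. Letting $\tau\to0$ we find that $|f|=1$ at $\Pi(\Theta(\sigma,x))$.
\end{proof}

\subsection{Fourth step: the lower bound}
Fix $\varepsilon$. Since $\Pi$ is a local diffeomorphism, the next result completes the proofs of Theorems \ref{functions} and \ref{holder}.

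\begin{proposition}
The coefficients can be chosen so that $\dim_H\Theta(\mathcal C\times\R^n)\geq n+\beta_0$.
\end{proposition}

\begin{proof}
The $j$-th condition in the definition of $\mathcal C$ describes intervals of length $|I|\lambda_j^{-2}$, separated by gaps of length at least $\pi\lambda_j^{-2}$. Each of them contains at least $|I|(j+1)^2/(4\pi)\geq2$ intervals of the next generation. Since $j=o(\log\lambda_j)$, the mass distribution principle gives $\dim_H\mathcal C=1$ (see \cite[Example 4.6]{Fal}). So for every $\kappa<1$ there is a probability measure $\mu_\kappa$ on $\mathcal C$ with finite $\kappa$-energy. We take its support of diameter at most $\lambda_{j_0}^{-2}$.

Choose the $a_{jl},a'_{jl}$ independently and uniformly in $[0,1]$. Fix $x\in\R^n$ and $\sigma,\sigma'\in\mathcal C$ with $0<\theta:=|\sigma-\sigma'|\leq\lambda_{j_0}^{-2}$. The real vector $Y=p(\sigma,x)-p(\sigma',x)$ has independent components
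$$Y_l=\sum_j\frac{\varepsilon_j}{4n\lambda_j}\bigl(h_1(\lambda_j^2\sigma)-h_1(\lambda_j^2\sigma')\bigr)\bigl(a'_{jl}\cos\lambda_jx_l-a_{jl}\sin\lambda_jx_l\bigr).$$
Let $j$ be such that $\lambda_{j+1}^{-2}<\theta\leq\lambda_j^{-2}$. Then $\lambda_j^2\sigma$ and $\lambda_j^2\sigma'$ lie in the same translate of $I$, and so
$$|h_1(\lambda_j^2\sigma)-h_1(\lambda_j^2\sigma')|\geq c\lambda_j^2\theta\geq c(j+1)^{-2}.$$
Hence one of $a_{jl},a'_{jl}$ appears in $Y_l$ with a coefficient of modulus at least $c\,2^{-j}(j+1)^{-2}\lambda_j^{-2H}$. Given $H'>H$, this is at least $c\,\theta^{H'}$. Therefore $Y$ has a density bounded by $C\theta^{-nH'}$, and
$$\mathbb E\,(\theta+|Y|)^{-\beta}\leq\begin{cases}C\theta^{-\beta H'}&\text{if }0<\beta<n,\\ C\theta^{-(\beta-n+nH')}&\text{if }\beta>n.\end{cases}$$

Let $0<\beta<\beta_0$, $\beta\neq n$. By \eqref{beta}, if $H'$ is close to $H$ the right-hand side is at most $C\theta^{-\kappa}$ for some $\kappa<1$. Lift $\mu_\kappa$ to the graph
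$$\Gamma_x=\{(\sigma,p(\sigma,x)):\sigma\in\mathcal C\}.$$
The expected $\beta$-energy of the lifted measure is finite, uniformly in $x$. Apply Fubini's theorem for a sequence $\beta\nearrow\beta_0$, and then the energy criterion \cite[Theorem 4.13]{Fal}. We obtain a choice of the coefficients such that $\dim_H\Gamma_x\geq\beta_0$ for almost every $x\in[0,1]^n$.

The slice of $\Theta(\mathcal C\times\R^n)$ by $\{\Re w=x\}$ is $\Theta(\mathcal C\times\{x\})$. On it we have $\Re\zeta=S(\sigma,x)$ and $\nabla\psi(\Im w)=p(\sigma,x)$, and $|S(\sigma,x)-S(\sigma',x)|\geq|\sigma-\sigma'|/2$ by \eqref{small}. So $\Gamma_x$ is a Lipschitz image of the slice. The slices thus have dimension at least $\beta_0$ for a set of $x$ of positive measure. Eilenberg's inequality \cite[Theorem 7.7]{Mat} gives the result.
\end{proof}

\begin{remark}
The sets just constructed avoid the coordinate hyperplanes. Composing $f$ with $(z_0,\dots,z_n)\mapsto(z_0^{k_0},\dots,z_n^{k_n})$, we see that the bound of Theorem \ref{functions} is also attained in every egg domain $\{\sum|z_l|^{2k_l}<1\}$, where the $k_l$ are positive integers.
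\end{remark}

\end{document}
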